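\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ivol}{Ivol}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\red}{\mathrm{red}}

\title[A short proof of a Noether-type inequality]{A short proof of the Noether-type inequality for $3$-folds of Kodaira dimension $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Hu, Jiang, and Liu proved that every smooth projective $3$-fold $V$ of Kodaira dimension $2$ satisfies $\Ivol(V)\geq \frac34p_g(V)-\frac54$. We give a short proof, which needs no minimal model of $V$ and treats all canonical pencils at once. We take the reduced fixed part of $|K_V|$ as a boundary, and the inequality follows from weak positivity and the Riemann--Roch formula on a curve. We also recover their description of the equality case, and obtain the sharp bound $\Ivol(V)\geq\frac13$ for $p_g(V)\geq2$.
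\end{abstract}

\maketitle

\section{Introduction}
All varieties in this paper are defined over $\bC$.

Noether's inequality \cite{Noe} bounds the volume of a minimal surface $S$ of general type from below by its geometric genus: $K_S^2\geq 2p_g(S)-4$. Its counterpart for $3$-folds of general type, $\operatorname{vol}(V)\geq\frac43p_g(V)-\frac{10}3$, is due to Chen, Chen, and Jiang \cite{CCJ} and to Chen, Hu, and Jiang \cite{CHJ}.

In intermediate Kodaira dimension, the role of the volume is played by the Iitaka volume $\Ivol(V)$ (see \eqref{eq:Ivol}). Recently Chen, Hu, Jiang, and Liu \cite{CHJL} found the corresponding inequalities for $3$-folds and showed by examples that they are optimal. The purpose of this paper is to give a simpler proof of their main result, which is the first of the following two theorems.

\begin{theorem}[{\cite[Theorem~1.1]{CHJL}}]\label{thm:main1}
Every smooth projective $3$-fold $V$ with $\kappa(V)=2$ satisfies
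\[
\Ivol(V)\geq \frac34p_g(V)-\frac54.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{CHJL}}]\label{thm:main2}
Every smooth projective variety $V$ with $\kappa(V)=1$ satisfies
\[
\Ivol(V)\geq p_g(V)-1.
\]
\end{theorem}

When $p_g(V)=2$, our argument improves the bound $\frac14$ of Theorem~\ref{thm:main1} to $\frac13$, and this value is attained (Remark~\ref{rem:1/3} and Example~\ref{ex:1/3}). The argument also leads to the description of the equality case.

\begin{theorem}[{\cite[Theorem~1.3]{CHJL}}]\label{thm:equality}
Suppose that a minimal projective $3$-fold $X$ has $\kappa(X)=2$, $p_g=p_g(X)\geq2$, and $\Ivol(X)=\frac34p_g-\frac54$. Then $p_g\geq3$, and there are two possibilities.
\begin{enumerate}
\item We have $p_g=3$, the system $|K_X|$ is free, and $\Phi_{|K_X|}\colon X\to\bP^2$ is the Iitaka fibration.
\item The system $|K_X|$ is composed with a pencil of surfaces $G$, and
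\begin{enumerate}
\item $h^1(X,\cO_X)=h^2(X,\cO_X)=0$ and $X$ is Gorenstein;
\item $h^0(X,2K_X)=3p_g-3$, the system $|2K_X|$ is free, and $\Phi_{|2K_X|}$ is the Iitaka fibration, with image a surface of minimal degree $3p_g-5$ in $\bP^{3p_g-4}$;
\item $\Ivol(G)=\frac12$ if $p_g\geq4$, and $\Ivol(G)\in\{\frac12,\frac34\}$ if $p_g=3$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The only hard case of Theorem~\ref{thm:main1} is that of a canonical pencil $g\colon V\to\Gamma$, whose general fiber $G$ is an elliptic surface. The proof in \cite{CHJL} passes to a minimal model $X$, uses abundance, and compares $K_X|_G$ with $K_G$ by a construction from \cite{CHJ}. This does not suffice when $\Ivol(G)$ is small. The surfaces with $p_g(G)>0$ and $\Ivol(G)<1$ are therefore classified, and $|2K_X|$ is studied by means of Reid's Riemann--Roch formula, an injectivity theorem, and a multiplier ideal on the minimal model of $G$.

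Our proof of Theorem~\ref{thm:main1} has none of these steps. Write $K_V\sim g^*A+E$, where $E$ is the fixed part, and put $S=E_{\red}$. The starting point is the trivial relation
\[
2K_V\sim (K_V+S)+g^*A+(E-S),\qquad E-S\geq0,
\]
which allows us to work with $K_V+S$ in place of $K_V$. The gain is that small fibers disappear: although $\Ivol(G)$ can be $\frac12$, the Iitaka volume of $K_G+S|_G$ is always at least $1$ (Lemma~\ref{lem:d}). It remains to estimate the degrees of the bundles $g_*\cO_V(m(K_{V/\Gamma}+S))$. They are nef, and each contains a twist of the preceding one. Summing the resulting inequalities gives exactly the sharp constants (Proposition~\ref{prop:pencil}). The one deep tool is the weak positivity theorem for pairs.

Combining a line bundle in a direct image with the positivity of relative pluricanonical direct images is a technique of Koll\'ar \cite{Kol86}. Weak positivity for pairs enters the last step of the proof in \cite{CCJ}, and Liu and Wang \cite{LW} use slopes of pluricanonical direct images to bound the Iitaka volumes of irregular $3$-folds. What we add is the choice of boundary, together with the degree count that exploits it. Theorem~\ref{thm:main2} and the non-pencil case rest on the same classical degree bound as in \cite{CHJL}. For Theorem~\ref{thm:equality} we do use abundance and Reid's formula, and we indicate in \S\ref{sec:equality} which steps follow \cite{CHJL}.

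\section{Preliminaries}

\subsection{Notation and conventions}
Our terminology is that of \cite{KM}. A \emph{fibration} is a surjective morphism of normal projective varieties with connected fibers. A projective $3$-fold $X$ is \emph{minimal} if it has $\bQ$-factorial terminal singularities and $K_X$ is nef. For an effective divisor $D$, we denote by $D_{\red}$ the reduced divisor with the same support.

For a projective variety $X$ with terminal singularities we put $P_m(X)=h^0(X,mK_X)$ and $p_g(X)=P_1(X)$. If $\kappa=\kappa(X)>0$, its \emph{Iitaka volume} is the birational invariant
\begin{equation}\label{eq:Ivol}
\Ivol(X)=\limsup_{m\to\infty}\frac{P_m(X)}{m^\kappa/\kappa!}.
\end{equation}
The system $|K_X|$ is \emph{composed with a pencil} if the image of $\Phi_{|K_X|}$ is a curve.

\subsection{Degrees of pluricanonical images}

\begin{lemma}\label{lem:degree}
Let $X$ be a projective variety with terminal singularities and $\kappa=\kappa(X)>0$. If, for some $k\geq1$, the image $T$ of $\Phi_{|kK_X|}$ has dimension $\kappa$, then
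\[
k^\kappa\Ivol(X)\geq\deg T\geq P_k(X)-\kappa.
\]
\end{lemma}
\begin{proof}
The degree $m$ part of the homogeneous coordinate ring of $T$ embeds in $H^0(X,mkK_X)$, so the Hilbert polynomial of $T$ gives the first inequality. The second holds because $T\subseteq\bP^{P_k(X)-1}$ is non-degenerate \cite[Corollary~18.12]{Har}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
There is nothing to prove if $p_g(V)\leq1$. Otherwise the canonical image is a curve, and Lemma~\ref{lem:degree} applies with $k=1$.
\end{proof}

\subsection{Fibrations over curves}
Let $g\colon V\to\Gamma$ be a fibration from a smooth projective variety onto a smooth curve, and put $K_{V/\Gamma}=K_V-g^*K_\Gamma$. We quote two general results. The first is the logarithmic form of Viehweg's weak positivity theorem \cite{Vie}.

\begin{theorem}[{\cite[Theorem~4.13]{Cam}, \cite[Theorem~1.1]{Fno}}]\label{thm:wp}
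If $S$ is a reduced simple normal crossing divisor on $V$, then $g_*\cO_V(m(K_{V/\Gamma}+S))$ is weakly positive for every $m\geq1$. Since $\Gamma$ is a curve, this means that it is a nef vector bundle.
\end{theorem}

Quotients of a nef bundle $\cU$ on a curve have non-negative degree. Hence every subsheaf of $\cU$ has degree at most $\deg\cU$.

\begin{lemma}[{\cite[Proposition~1]{Fta}}]\label{lem:fujita}
If $|K_V-g^*A|\neq\emptyset$ for an ample divisor $A$ on $\Gamma$, then a very general fiber $G$ of $g$ has $\kappa(G)=\kappa(V)-1$.
\end{lemma}

\subsection{Elliptic surfaces}\label{sec:elliptic}
Let $G$ be a smooth projective surface with $\kappa(G)=1$. Let $\sigma\colon G\to G_0$ be the contraction onto its minimal model, $h_0\colon G_0\to F$ the elliptic fibration, and $h=h_0\circ\sigma$. Denote the multiple fibers of $h_0$ by $h_0^*z_i=\mu_iR_i$ for $1\leq i\leq n$, where $\mu_i\geq2$ is the multiplicity. By Kodaira's theory \cite[\S V.7, \S V.12]{BHPV}, each $R_i$ is a reduced curve with at worst nodes, $\chi(\cO_G)\geq0$, and there is a divisor $\Lambda$ on $F$ with
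\begin{equation}\label{eq:cbf}
K_{G_0}\sim h_0^*\Lambda+\sum_{i=1}^n(\mu_i-1)R_i,\qquad \deg\Lambda=2p_g(F)-2+\chi(\cO_G).
\end{equation}

For an effective divisor $D$ on $G$ supported in fibers of $h$, let $D^\flat$ be the largest $\bQ$-divisor on $F$ with $h^*D^\flat\leq D$. A rational function with poles only along $D$ is constant on a general fiber, so it comes from $F$. Therefore
\begin{equation}\label{eq:flat}
H^0(G,mD)=H^0(F,\lfloor mD^\flat\rfloor),\qquad h^0(G,mD)=m\deg D^\flat+O(1).
\end{equation}
Apply the same observation to \eqref{eq:cbf}. Since $\frac{\mu_i-1}{\mu_i}<1$, every $C\in|K_G|$ has the form
\begin{equation}\label{eq:C}
C=h^*\Lambda+\sum_{i=1}^n(\mu_i-1)\sigma^*R_i+K_{G/G_0}
\end{equation}
for an \emph{effective} choice of $\Lambda$ in its linear equivalence class. Here $K_{G/G_0}=K_G-\sigma^*K_{G_0}$ is effective and $\sigma$-exceptional.

\section{The inequality for threefolds of Kodaira dimension $2$}
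Let $V$ be a smooth projective $3$-fold with $\kappa(V)=2$. Theorem~\ref{thm:main1} is trivial for $p_g(V)\leq1$, so we assume that $p_g(V)\geq2$. The canonical image is then a surface or a curve.

\subsection{Non-pencil case}
If the canonical image is a surface, then $p_g(V)\geq3$, and Lemma~\ref{lem:degree} gives
\begin{equation}\label{eq:nonpencil}
\Ivol(V)\geq p_g(V)-2\geq\frac34p_g(V)-\frac54.
\end{equation}

\subsection{Pencil case}

\begin{setting}\label{setting}
Suppose that $|K_V|$ is composed with a pencil. After blowing up $V$, we may assume that the movable part of $|K_V|$ is free and that the fixed part $E$ has simple normal crossing support. The Stein factorization of the canonical map gives a fibration $g\colon V\to\Gamma$ onto a smooth curve of genus $\gamma$, and
\[
K_V\sim g^*A+E
\]
for a divisor $A$ with $h^0(\Gamma,A)=p_g(V)$. In particular,
\[
a:=\deg A\geq p_g(V)-1\geq1.
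\]
Put $S=E_{\red}$. Let $G$ be a very general fiber of $g$. Then $C:=E|_G$ belongs to $|K_G|$, and $S|_G=C_{\red}$. By Lemma~\ref{lem:fujita} we have $\kappa(G)=1$, so we may use the notation of \S\ref{sec:elliptic} and define
\[
d:=\deg\,(C+C_{\red})^\flat.
\]
\end{setting}

Adding $C_{\red}$ to $C$ fills up every multiple fiber.

\begin{lemma}\label{lem:d}
With $\Lambda\geq0$ as in \eqref{eq:C}, we have
\[
C+C_{\red}\geq h^*(\Lambda+z_1+\dots+z_n).
\]
In particular, $d\geq\deg\Lambda+n\geq1$.
\end{lemma}
\begin{proof}
The curve $R=\sum R_i$ is reduced with at worst nodes, so the pair $(G_0,R)$ is log canonical. This gives $\sigma^*R\leq K_{G/G_0}+(\sigma^*R)_{\red}$. Moreover $(\sigma^*R)_{\red}\leq C_{\red}$ by \eqref{eq:C}, because all $\mu_i\geq2$. Hence $K_{G/G_0}+C_{\red}\geq\sigma^*R$, and \eqref{eq:C} yields
\[
C+C_{\red}\geq h^*\Lambda+\sum\mu_i\sigma^*R_i=h^*(\Lambda+z_1+\dots+z_n).
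\]
The non-negative integer $\deg\Lambda+n$ is not zero, for otherwise $K_{G_0}\sim0$.
\end{proof}

The next proposition is the main estimate. Only the case $k=2$ is needed for Theorem~\ref{thm:main1}.

\begin{proposition}\label{prop:pencil}
In Setting~\ref{setting}, for every integer $k\geq2$ we have
\[
k^2\Ivol(V)\geq d\,\big((2k-1)a+2\gamma-2\big).
\]
\end{proposition}
\begin{proof}
For $m\geq0$ consider the vector bundle
\[
\cU_m=g_*\cO_V\big(m(K_{V/\Gamma}+S)\big).
\]
By \eqref{eq:flat}, its rank is
\[
r_m=h^0\big(G,m(C+C_{\red})\big)=dm+O(1).
\]
We have the linear equivalences
\begin{align*}
K_{V/\Gamma}+S&\sim g^*(A-K_\Gamma)+(E+S),\\
kK_V&\sim(K_{V/\Gamma}+S)+g^*\big(K_\Gamma+(k-1)A\big)+\big((k-1)E-S\big).
\end{align*}
The last term of each is effective. So the projection formula gives, for $m\geq1$, inclusions
\begin{align}
\cU_{m-1}\otimes\cO_\Gamma(A-K_\Gamma)&\hookrightarrow\cU_m,\label{eq:incl1}\\
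\cU_m\otimes\cO_\Gamma\big(m(K_\Gamma+(k-1)A)\big)&\hookrightarrow g_*\cO_V(kmK_V).\label{eq:incl2}
\end{align}

As $\cU_m$ is nef by Theorem~\ref{thm:wp}, the inclusion \eqref{eq:incl1} implies
\[
\deg\cU_m\geq\deg\cU_{m-1}+(a-2\gamma+2)\,r_{m-1}.
\]
Summing these inequalities, starting from $\cU_0=\cO_\Gamma$, we get
\[
\deg\cU_m\geq(a-2\gamma+2)\frac{dm^2}2+O(m).
\]
Now \eqref{eq:incl2} and the Riemann--Roch formula on $\Gamma$ give
\begin{align*}
P_{km}(V)&\geq\deg\cU_m+mr_m\big(2\gamma-2+(k-1)a\big)+r_m(1-\gamma)\\
&\geq\big((2k-1)a+2\gamma-2\big)\frac{dm^2}2+O(m).
\end{align*}
Divide by $m^2/2$ and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
By \eqref{eq:nonpencil} we may assume that we are in Setting~\ref{setting}. Proposition~\ref{prop:pencil} with $k=2$ and Lemma~\ref{lem:d} give
\begin{equation}\label{eq:chain}
4\Ivol(V)\geq d\,(3a+2\gamma-2)\geq3a-2\geq3p_g(V)-5,
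\end{equation}
as required.
\end{proof}

\begin{remark}\label{rem:1/3}
Taking $k=3$ instead gives $9\Ivol(V)\geq5a-2\geq3$. Together with \eqref{eq:nonpencil}, this shows that $\Ivol(V)\geq\frac13$ for every smooth projective $3$-fold with $\kappa(V)=2$ and $p_g(V)\geq2$.
\end{remark}

\subsection{The structure of $X$ in the equality case}\label{sec:equality}
We first determine when equality holds in Lemmas~\ref{lem:d} and~\ref{lem:degree}. The case $p_g(F)=1$ in the next lemma is excluded in \cite[Lemma~3.4]{CHJL} by results of Serrano. We include a direct argument.

\begin{lemma}\label{lem:d=1}
In Setting~\ref{setting}, suppose that $d=1$. Then $\Lambda=0$, $n=1$, $F\simeq\bP^1$, $p_g(G)=1$, and $h^1(G,\cO_G)=0$.
\end{lemma}
\begin{proof}
For small $\epsilon>0$ we have $C+C_{\red}\geq(1+\epsilon)C\geq(1+\epsilon)h^*\Lambda$. So $d=1$ forces $\Lambda=0$. Then $n=1$ by Lemma~\ref{lem:d} and $p_g(G)=1$ by \eqref{eq:C}. By \eqref{eq:cbf}, the pair $(p_g(F),\chi(\cO_G))$ is $(0,2)$ or $(1,0)$. The first alternative is the assertion.

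Suppose that the second holds, and write $R=R_1$ and $\mu=\mu_1$. The topological Euler number of $G_0$ is $12\chi(\cO_G)=0$, so every fiber of $h_0$ is supported on a smooth elliptic curve. By Serre duality,
\[
h^2(\cO_{G_0}(-R))=h^0(G_0,\mu R)=h^0(F,z_1)=1=h^2(\cO_{G_0}).
\]
Thus $H^1(\cO_{G_0})\to H^1(\cO_R)$ is surjective, and so is $\Pic^0(G_0)\to\Pic^0(R)$. Hence there is a line bundle $\cL\equiv R$ on $G_0$ with $\cL|_R\simeq\cO_R$. It has $\chi(\cL)=0$ by the Riemann--Roch formula, and $R^1h_{0*}\cL$ surjects onto $H^1(\cO_R)\neq0$.

If $\cL$ were non-trivial on the generic fiber, then $h_{0*}\cL$ would vanish and $R^1h_{0*}\cL$ would be a non-zero torsion sheaf, giving $\chi(\cL)<0$. So $\cL\simeq\cO_{G_0}(iR+h_0^*B)$ for an integer $i$ and a divisor $B$ on $F$. Since $\cL|_R$ is trivial and $\cO_R(R)$ has order $\mu$ \cite[Lemma~III.8.3]{BHPV}, $\mu$ divides $i$. Then $R$ is numerically equivalent to an integer multiple of $\mu R$, which is impossible.
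\end{proof}

Let $X$ be a minimal projective $3$-fold with $\kappa(X)=2$. By abundance \cite{Kaw}, its Iitaka fibration is a morphism $f\colon X\to Z$ with $K_X\sim_\bQ f^*L$, where $L$ is an ample $\bQ$-divisor and $L^2=\Ivol(X)$. The following Hodge index argument is the one in \cite[Theorem~3.1]{CHJL}.

\begin{lemma}\label{lem:mindeg}
Suppose that the image $T$ of $\Phi_{|kK_X|}$ is a surface and that $k^2\Ivol(X)=P_k(X)-2$. Then $T$ has minimal degree $P_k(X)-2$, the system $|kK_X|$ is free, and $\Phi_{|kK_X|}$ is the Iitaka fibration.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:degree}, $T$ is a surface of minimal degree, so it is normal \cite[Exercise~IV.18.4]{Bea}. A member of $|kK_X|$ does not meet a general fiber of $f$, so $\Phi_{|kK_X|}$ factors rationally through $f$. Choose resolutions $\tau\colon Z'\to Z$ and $\phi\colon X'\to X$ such that the induced maps $\pi\colon Z'\to T$ and $f'\colon X'\to Z'$ are morphisms.

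If $D\in|kK_X|$ corresponds to the hyperplane section $H_D$ of $T$, then $\phi^*D=f'^*\pi^*H_D+N$, where the $\bQ$-divisor $N\geq0$ is independent of $D$. Put $L'=k\tau^*L$ and $M=\pi^*H_D$. Since $N\sim_\bQ f'^*(L'-M)$ and $f'$ is a fibration, $N=f'^*N'$ for an effective $N'\sim_\bQ L'-M$. Then
\[
\deg T=L'^2=M^2+N'\cdot L'+N'\cdot M\geq M^2=\deg\pi\cdot\deg T.
\]
So $\pi$ is birational and $N'\cdot L'=N'\cdot M=0$. Thus $N'^2=0$, and $N'=0$ by the Hodge index theorem. Now $L'\sim_\bQ M$, so $\tau$ and $\pi$ contract the same curves and identify $Z$ with $T$. Finally $D=f^*H_D$ for every $D$, so $|kK_X|$ is free and defines $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Remark~\ref{rem:1/3} rules out $p_g=2$. If $|K_X|$ is not composed with a pencil, then $p_g=3$ by \eqref{eq:nonpencil}, and Lemma~\ref{lem:mindeg} with $k=1$ gives (1).

Otherwise, take a resolution $\phi\colon V\to X$ as in Setting~\ref{setting}. Equality in \eqref{eq:chain} means that $d=1$, $\Gamma\simeq\bP^1$, and $a=p_g-1\geq2$. So Lemma~\ref{lem:d=1} applies. Writing $R=R_1$ and $\mu=\mu_1$, we have
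\begin{equation}\label{eq:Ceq}
C=(\mu-1)\sigma^*R+K_{G/G_0},\qquad\Ivol(G)=1-\tfrac1\mu.
\end{equation}

\medskip
We begin with (b). The bundle $\cU_1$ has rank at least $h^0(F,z_1)=2$. It is a sum of line bundles of non-negative degree, one of which has degree at least $a+2$ by \eqref{eq:incl1}. Hence the subsheaf $\cU_1(a-2)$ of $g_*\cO_V(2K_V)$ given by \eqref{eq:incl2} is globally generated, and
\[
P_2(X)\geq(2a+1)+(a-1)=3a.
\]
By global generation, the bicanonical map is non-constant on $G$. The map $g$ factors through it, so its image is a surface. Lemma~\ref{lem:degree} now gives $3a-2=4\Ivol(X)\geq P_2(X)-2$. Thus $P_2(X)=3a$, and (b) follows from Lemma~\ref{lem:mindeg}.

\medskip
For (a) we argue as in \cite[Lemma~3.5]{CHJL}. By \cite[Theorem~2.1, Proposition~7.6]{Kol86}, the sheaves $R^ig_*\omega_V$ are torsion free and $R^2g_*\omega_V\simeq\cO_{\bP^1}(-2)$. Lemma~\ref{lem:d=1} then gives $g_*\omega_V\simeq\cO_{\bP^1}(a)$ and $R^1g_*\omega_V=0$. By the Leray spectral sequence, $h^1(\omega_V)=h^2(\omega_V)=0$. Since $X$ has rational singularities, $h^1(\cO_X)=h^2(\cO_X)=0$ and $\chi(\cO_X)=-a$.

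Let $H$ be a general sufficiently ample divisor on $X$. It is smooth, it avoids the singular points of $X$, and $K_X|_H$ is nef and big. The outer terms of the exact sequence
\[
H^1(H,K_H+K_X|_H)\to H^2(X,2K_X)\to H^2(X,2K_X+H)
\]
vanish by the Kawamata--Viehweg and Serre vanishing theorems. Hence $P_2(X)\geq\chi(\cO_X(2K_X))$. Reid's formula \cite[Corollary~10.3]{Reid} reads
\[
\chi(\cO_X(2K_X))=\tfrac12K_X^3-3\chi(\cO_X)+l,
\]
where $l\geq0$, and $l=0$ only if $X$ is Gorenstein. As $K_X^3=0$, we get $3a\geq3a+l$. This proves (a).

\medskip
For (c) we follow the plan of \cite{CHJL}, which is to show that $\mu$ is even and then to bound it. Ordinary adjunction will replace the comparison lemma used there. Take a general $D\in|K_X|$, which is Cartier by (a). The divisor $\phi^*D|_G$ is nef and integral, and $0\leq\phi^*D|_G\leq C$. By Zariski's lemma \cite[Lemma~III.8.2]{BHPV}, it is a rational combination of fibers of $h$. So \eqref{eq:Ceq} gives
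\[
\phi^*D|_G=j\sigma^*R
\]
for an integer $0\leq j<\mu$. By (b), the system $|2j\sigma^*R|$ is free and non-trivial. By \eqref{eq:flat}, $2j$ is then a positive multiple of $\mu$, so $\mu=2j$.

Let $G_X=\phi(G)$ and let $\nu\colon G'\to G_X$ be its normalization. From $K_X\sim aG_X+\phi_*E$ we get
\[
(a+1)K_X\sim a(K_X+G_X)+\phi_*E,
\]
and $G_X$ is not a component of $\phi_*E$. By adjunction \cite[\S4.1]{Kol13}, $\nu^*(K_X+G_X)\sim_\bQ K_{G'}+\Delta$ with $\Delta\geq0$. Hence $(a+1)\nu^*K_X-aK_{G'}$ is $\bQ$-linearly equivalent to an effective divisor. Since $G\to G'$ is birational, for sufficiently divisible $m$ we obtain
\begin{align*}
h^0(G,maK_G)\leq h^0(G',maK_{G'})&\leq h^0\big(G',m(a+1)\nu^*K_X\big)\\
&=h^0\big(G,m(a+1)j\sigma^*R\big).
\end{align*}
Comparing growth rates by \eqref{eq:flat} gives $a(\mu-1)\leq(a+1)j$, that is, $(a-1)j\leq a$. Therefore $\mu=2$ if $a\geq3$, and $\mu\in\{2,4\}$ if $a=2$. In view of \eqref{eq:Ceq}, this is (c).
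\end{proof}

\section{Examples}
Equality in Theorem~\ref{thm:main1} holds, for every odd $p_g\geq3$, for the bidouble covers constructed in \cite[Example~4.2]{CHJL}. We show that the bound of Remark~\ref{rem:1/3} is also attained.

\begin{example}\label{ex:1/3}
Let $W$ be the projective toric $4$-fold obtained as the quotient of $(\bC^3\setminus\{0\})\times(\bC^3\setminus\{0\})$ by $(\bC^*)^2$, where the coordinates have bidegrees
\[
\deg x_0=\deg x_1=(1,0),\qquad\deg x_2=(3,0),\qquad\deg y_i=(i,1)\quad(i=0,1,2).
\]
The action is free except over the three points of $W$ at which $x_0$, $x_1$, and two of the $y_i$ vanish. The monomials $x_0^{9-3i}y_i^3$, $x_1^{9-3i}y_i^3$, and $x_2^{3-i}y_i^3$ have bidegree $(9,3)$ and no common zero. So a general hypersurface $X\subset W$ of this bidegree avoids the three points and is smooth. By adjunction, $K_X$ has bidegree $(9,3)-(8,3)=(1,0)$.

The general fiber of the projection $X\to\bP(1,1,3)$ is a plane cubic. Over the smooth locus of $\bP(1,1,3)$, the sheaf $\omega_X$ is the pullback of $\cO(1)$. It follows that the canonical ring of $X$ is $\bC[x_0,x_1,x_2]$ with weights $1,1,3$. Hence $\kappa(X)=2$, $p_g(X)=2$, and $\Ivol(X)=\frac13$.
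\end{example}

\end{document}
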